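# The sharp low-degree threshold for dense Gaussian submatrices and subtensors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhamidi, Gamarnik and Gong proved that online algorithms cannot beat a greedy procedure at finding a $k\times\dots\times k$ subtensor of large average in an $n\times\dots\times n$ Gaussian tensor. We prove the same threshold for stable algorithms and low-degree polynomials, which see the whole input. This holds for every order $p\ge2$ and all $k\to\infty$ with $k=o(n)$. Below the greedy value, degree polylogarithmic in $n/k$ suffices. Strictly between the greedy value and the optimum, the required degree is $\Theta(k\log(n/k))$. For matrices, this lowers the known barrier for stable algorithms from $1.3608\ldots$ to $4/3$. We also extend the online theorem to algorithms with adaptive queries and revocable choices.

## 1. Introduction

Fix $p\ge 2$. Let $V=V_1\sqcup\dots\sqcup V_p$ with $|V_s|=n$. For $T\subseteq V$ write $T_s=T\cap V_s$ and $[T]=T_1\times\dots\times T_p$. Let $G=(G_{\mathbf v})_{\mathbf v\in[V]}$ have independent standard Gaussian entries. Throughout, $k=k_n\to\infty$, $k=o(n)$, and
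$$
L=\log\frac nk,\qquad H_G(T)=\sum_{\mathbf v\in[T]}G_{\mathbf v},\qquad h_G(T)=\frac{H_G(T)}{\sqrt{2k^{p+1}L}},\qquad \kappa=\frac{2p}{p+1}.
$$
Let $\mathcal S_k$ be the family of sets $S$ with $|S_s|=k$ for all $s$. The subtensor indexed by $S\in\mathcal S_k$ has average $h_G(S)\sqrt{2L/k^{p-1}}$. The problem is to find $S\in\mathcal S_k$ with $h_G(S)$ large.

### 1.1 Previous results

The optimal value is $\sqrt p+o(1)$. See [BDN, HK, EKPZ] for various regimes, and Section 6.3 for a short proof in ours. The greedy procedure of Gamarnik and Li [GL] achieves $4/3$ for matrices. Its extension to tensors achieves $\kappa$ [HK, EKPZ, BGG].

The main theorem of Bhamidi, Gamarnik and Gong [BGG] says that an *online* algorithm exceeds $\kappa+\varepsilon$ with probability at most $e^{-ck\log n}$. They normalize with $\log n$ in place of $L$, which is equivalent when $k=n^{o(1)}$. An online algorithm sees growing corners of $G$ in a fixed order and commits irrevocably to one index in each part at each step. They conjecture that no polynomial-time algorithm beats $\kappa$.

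For algorithms that see the whole input, the barriers I know of do not reach $\kappa$ for any fixed $p$.

* For $p=2$, Gamarnik and Li [GL] proved an overlap gap property above $5\sqrt2/(3\sqrt3)=1.3608\ldots$.
* Hegade and Kızıldağ [HK] proved a multi-overlap gap property, which obstructs stable algorithms, above $\gamma\sqrt p$ for fixed $\gamma>0$ and sufficiently large $p$.
* Erba et al. [EKPZ] carried out further, non-rigorous, overlap gap calculations.

The proof in [BGG] uses the branching overlap gap property of [HS1]. Huang and Sellke [HS2] raise as an open problem how to deduce strong low-degree hardness from that property. For pure spherical spin glasses, Sellke [Se] obtained tight low-degree hardness using the special geometry of that model.

### 1.2 New results

Call $W\subseteq V$ **$\alpha$-good** for $G$ if it contains some $S\in\mathcal S_k$ with $h_G(S)\ge\alpha$. Our lower bounds hold even for the easier task of producing a good set of size $O(k)$.

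A **$\tau$-pair** is a pair $(G,G')$ with $G'=(1-\tau)G+\sqrt{1-(1-\tau)^2}\,\widetilde G$, where $\widetilde G$ is an independent copy of $G$. The first theorem says that every algorithm that beats $\kappa$ is unstable once $\tau\gg1/(kL)$.

**Theorem 1.** For every $\varepsilon>0$ and $B\ge p$ there are $\eta,c,C>0$ such that the following holds for large $n$. Let $W$ be any measurable map from tensors to subsets of $V$ of size at most $Bk$. For every $\tau\in(0,\eta]$, a $\tau$-pair satisfies
$$
\mathbb P\Big(W(G)\text{ is }(\kappa+\varepsilon)\text{-good for }G,\ \ |W(G)\triangle W(G')|\le\eta k\Big)\le Ce^{-c\tau kL}.
$$

Next we consider polynomials, in the framework of [GJW, We]. Let $f=(f_v)_{v\in V}$, where each $f_v$ is a polynomial in the entries of $G$. Call $f$ **$B$-normalized** if $\mathbb E\|f(G)\|^2\le Bk$. Say that $f$ **reaches $\alpha$** if $\{v:f_v(G)\ge1\}$ is $\alpha$-good for $G$. Thus the final subtensor may be extracted from this set by exhaustive search.

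**Theorem 2.** Fix $\alpha>0$ and $\zeta\in(0,1)$. The following hold for large $n$, with constants independent of $n$ and $k$.

* **(a)** If $\alpha>\kappa$, then for every $B$ there is $c>0$ such that every $B$-normalized $f$ of degree at most $ckL$ reaches $\alpha$ with probability at most $\zeta$.
* **(b)** If $\alpha<\kappa$, then some $8p$-normalized $f$ of degree at most $L^{C}$ reaches $\alpha$ with probability at least $1-\zeta$.
* **(c)** If $\alpha<\sqrt p$, then some $8p$-normalized $f$ of degree at most $CkL$ reaches $\alpha$ with probability at least $1-\zeta$.

By (a), polynomials of degree $o(kL)$ reach $\kappa+\varepsilon$ with probability $o(1)$. By (c), this range of degrees is optimal. By (b), the constant $\kappa$ is optimal whenever $k$ grows faster than every power of $\log n$. For smaller $k$ all three statements remain true, but the degree in (b) may exceed $kL$.

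The last theorem extends the online theorem directly. A **sequential algorithm** repeatedly either *queries* a new entry of $G$ or *nominates* a new index in $V$. Each action may depend arbitrarily on the history and on a random seed. It finally outputs a set $S\in\mathcal S_k$ of nominated indices. An entry is **early** if at least two of its indices have not been nominated when it is queried. Early entries play a role similar to the future queries of [GKW].

**Theorem 3.** For every $\varepsilon>0$ there are $\eta,c>0$ such that, for large $n$, every sequential algorithm making at most $k(n/k)^\eta$ nominations satisfies
$$
\mathbb P\big(h_G(S)\ge\kappa+\varepsilon,\ \ [S]\text{ has at most }\eta k^p\text{ early entries}\big)\le e^{-ckL}.
$$

An online algorithm is sequential, with $pk$ nominations and at most $\binom p2k^{p-1}$ early entries in its output. Here we read the definition in [BGG] as requiring the indices chosen at each step to be newly revealed ones. Some such requirement is necessary, since otherwise one could wait for a small corner to appear and then output its optimal subtensor one index at a time.

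Theorem 3 also covers local search, including alternating row and column maximization and simulated annealing with single-index swaps. Any number of proposals is allowed, provided at most $k(n/k)^\eta$ distinct indices ever enter the current solution. The algorithm of Section 6.2 shows that $\kappa$ is sharp in Theorem 3 throughout our range of $k$.

These theorems concern the stated classes of algorithms. The conjecture about all polynomial-time algorithms remains open.

### 1.3 Method

The proof of Theorem 1 has three steps.

1. Running the greedy procedure backwards shows that every solution above $\kappa$ contains a *core*. In a core, each index contributes more than a greedy step could gain from it.
2. Along a slowly changing sequence of tensors, cores can neither stay in a small region nor move far by small steps.
3. A stable algorithm need not give a stable choice of core. However, a suitable largest *union* of cores is stable.

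Passing from high value to strict local optimality is in the spirit of [Se]. The sequence of sets in step 2 adapts Wein's argument for independent sets [We]. The use of a reversible chain, and of the Gibbs mean in Theorem 2(c), follows Huang and Sellke [HS2]. The proofs are self-contained apart from textbook facts.

## 2. Preliminaries

For every real $x\ge0$,
$$
\#\{T\subseteq V:|T|\le x\}\le\sum_{r\le x}e^{rL}\frac{(pk)^r}{r!}\le e^{xL+pk}. \tag{1}
$$
Since $L\to\infty$, factors $e^{O(k)}$ are $e^{o(kL)}$.

Call a tensor $X$ **tame** if
$$
|h_X(T)|\le\sqrt{3p\,|[T]|/k^p}\qquad\text{whenever }|T_s|\le2k\text{ for all }s.
$$
By (1) and the Gaussian tail bound, for large $n$,
$$
\mathbb P(G\text{ is not tame})\le2e^{2pkL+pk}e^{-3pkL}\le e^{-kL}. \tag{2}
$$
Suppose $T'\subseteq T$ and all $|T_s|\le2k$. Then $[T]\setminus[T']$ is a disjoint union of $p$ product sets, each of size at most $|T\setminus T'|(2k)^{p-1}$. So for tame $X$,
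$$
|h_X(T)-h_X(T')|\le C_p\sqrt{|T\setminus T'|/k}, \tag{3}
$$
where $C_p$ depends only on $p$.

Put $w_s(T)=\prod_{r\ne s}\sqrt{|T_r|/k}$. The constant $\kappa$ enters the lower bounds through the following inequality.

**Lemma 4.** Order the elements of $S\in\mathcal S_k$ arbitrarily. Let $A^i$ consist of the first $i$ elements, and let the $i$th element lie in $V_{s_i}$. Then
$$
\frac1k\sum_{i=1}^{pk}w_{s_i}(A^i)\le\kappa .
$$

*Proof.* Join the points $\big(\sqrt{|A^i_r|/k}\big)_{r\le p}$, for $0\le i\le pk$, by line segments. This gives a monotone path $u$ from $0$ to $(1,\dots,1)$. Let $\sigma=\sum_ru_r$. On the $i$th segment only $u_{s_i}$ changes, and its square increases by $1/k$. Hence $w_{s_i}(A^i)/k$ is the integral of $2\prod_ru_r\,d\sigma$ over that segment. By the AM–GM inequality, the total is at most $\int_0^p2(\sigma/p)^p\,d\sigma=\kappa$. ∎

## 3. Cores

In Sections 3 and 4 and in the proof of Theorem 1, fix $B\ge p$ and, without loss of generality, $\varepsilon\in(0,1]$. Set
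$$
\theta=1+\varepsilon/4,\qquad a=\varepsilon^2/(24p).
$$
If all parts of $T$ are nonempty and $v\in T_s$, define
$$
z_G(v,T)=\Big(2L\prod_{r\ne s}|T_r|\Big)^{-1/2}\sum_{\mathbf v\in[T]:\,\mathbf v_s=v}G_{\mathbf v}.
$$
For $R\subseteq T_s$ we then have
$$
\frac1k\sum_{v\in R}z_G(v,T)=\frac{h_G\big((T\setminus T_s)\cup R\big)}{w_s(T)}. \tag{4}
$$

For $0\le\gamma\le a$, call $T$ a **$\gamma$-core** of $G$ if $(2a-\gamma)k\le|T_s|\le k$ for all $s$ and
$$
\sum_{v\in R}z_G(v,T)\ge\theta|R|-\gamma k\qquad\text{for every }R\subseteq T. \tag{5}
$$
The conditions weaken as $\gamma$ increases. Every part of a core has at least $ak$ elements.

**Lemma 5.** If $G$ is tame, then every $S\in\mathcal S_k$ with $h_G(S)\ge\kappa+\varepsilon$ contains a $0$-core.

*Proof.* Start with $T=S$. While all parts are nonempty and some $v\in T$ has $z_G(v,T)<\theta$, delete one such $v$. By (4), deleting $v\in T_s$ lowers $h_G(T)$ by at most $\theta w_s(T)/k$.

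Order $S$ by listing the surviving elements first, followed by the deleted ones in reverse order of deletion. Lemma 4 shows that the total loss is at most $\theta\kappa\le\kappa+\varepsilon/2$.

The final set therefore has $h_G(T)\ge\varepsilon/2$. In particular, its parts are nonempty, so $z_G(v,T)\ge\theta$ for all $v\in T$. Tameness gives $\varepsilon/2\le\sqrt{3p|T_s|/k}$ for each $s$, that is, $|T_s|\ge2ak$. ∎

**Lemma 6.** There is $C_0=C_0(p,\varepsilon)\ge1$ with the following property. Let $0<\tau\le\eta$ and $\gamma\ge0$ satisfy $\gamma+C_0\sqrt\eta\le a$. Suppose that $G$, $G'$ and $(G-G')/\sqrt{2\tau}$ are tame. If $T$ is a $\gamma$-core of $G$, and $T'\subseteq T$ has $|T\setminus T'|\le\eta k$, then $T'$ is a $(\gamma+C_0\sqrt\eta)$-core of $G'$.

*Proof.* The size condition holds because $\eta\le C_0\sqrt\eta$. Fix $R\subseteq T'$. For each $s$, compare the right side of (4) for $(G,T,R_s)$ with that for $(G',T',R_s)$.

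By tameness and (3), the numerators have absolute value at most $\sqrt{3p}$ and differ by at most $C_p\sqrt\eta+\sqrt{6p\tau}$. The denominators lie in $[a^{(p-1)/2},1]$ and differ by at most $p\sqrt\eta$. So the ratios differ by $O_{p,\varepsilon}(\sqrt\eta)$. Summing over $s$ gives (5) for $T'$ and $G'$ with the stated tolerance. ∎

## 4. Cores cannot be tracked

Choose constants in the following order.

* Choose $\delta\in(0,a/4]$ with $1+2\delta/a\le\theta^{1/2}$.
* Put $J=\lceil8B/\delta\rceil$ and $m=2^J$.
* Choose $\gamma_*\in(0,(\theta-1)a]$ with $\theta-\gamma_*m/\delta\ge\theta^{3/4}$.
* Choose an integer $q$ with $(\theta-1)q\delta/m\ge B+2$.
* Choose an integer $M$ with $Ma/4\ge B+2\delta q+2$.

A **cluster** of $G$ is a nonempty set of size at most $Bk$ that is a union of at most $m$ $\gamma_*$-cores of $G$.

For $\tau\in[1/(kL),1]$, put $\ell=\lceil2/\tau\rceil$ and $N=2M\ell$. Then $N$ is even and $N\le6M/\tau\le6MkL$. Let $G^0,\dots,G^N$ be the stationary Markov chain in which each $(G^{t-1},G^t)$ is a $\tau$-pair. The trajectories of different entries are independent, and each has covariance $(1-\tau)^{|t-t'|}$.

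**Proposition 7.** For large $n$, uniformly in $\tau\in[1/(kL),1]$, the following event has probability at most $e^{-kL}$: there are clusters $K^t$ of $G^t$, for $0\le t\le N$, with $|K^t\setminus K^{t-1}|\le\delta k$ for all $t\ge1$.

*Proof.* Suppose such clusters exist, and write each as a union of at most $m$ cores. We grow a set $U$, starting from $U^0=K^0$. At each time $t=1,\dots,N$, as long as one of the cores $T$ making up $K^t$ has $|T\setminus U|>\delta k/m$, replace $U$ by $U\cup T$. Call this an *addition*.

When time $t$ ends, $|K^t\setminus U|\le\delta k$. Consequently $|K^{t+1}\setminus U|\le2\delta k$ throughout time $t+1$. Every addition therefore contributes more than $\delta k/m$ and at most $2\delta k$ new indices. We bound the probabilities of two cases.

**Case 1: there are at least $q$ additions.** Let the first $q$ additions use cores $T^1,\dots,T^q$ at times $t_1,\dots,t_q$. Put
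$$
U^i=U^{i-1}\cup T^i,\qquad R^i=T^i\setminus U^{i-1},\qquad r_i=|R^i|\in(\delta k/m,\,2\delta k],
$$
and define
$$
Y_i=\sqrt{2L}\sum_{v\in R^i}z_{G^{t_i}}(v,T^i).
$$
By (5) and the choice of $\gamma_*$,
$$
Y_i\ge\sqrt{2L}\,\theta^{3/4}r_i\qquad(1\le i\le q). \tag{6}
$$

Now fix deterministic data $U^0,(t_i),(T^i)$ obeying the size constraints above, including $ak\le|T^i_s|\le k$. The variable $Y_i$ involves only positions in $[U^i]\setminus[U^{i-1}]$. These sets of positions are disjoint, so the $Y_i$ are independent centered Gaussians, whatever the times are.

Each summand $\sqrt{2L}\,z_{G^{t_i}}(v,T^i)$ has variance $1$. Two distinct summands from the same part are independent. Two from parts $s\ne s'$ have covariance $(|T^i_s||T^i_{s'}|)^{-1/2}\le1/(ak)$. Hence
$$
\operatorname{Var}Y_i\le r_i+\frac{r_i^2}{ak}\le\theta^{1/2}r_i,
$$
and (6) has probability at most $\exp(-\theta L\sum_ir_i)$.

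We count the data using (1). There are at most $e^{BkL+pk}$ choices of $U^0$. Given $r_i$, there are at most $e^{r_iL+pk}$ choices of $R^i$. There are at most $2^{|U^{i-1}|}=e^{O(k)}$ choices of $T^i\cap U^{i-1}$. The times and the sizes $r_i$ have at most $(Npk)^q=e^{o(kL)}$ choices. So Case 1 has probability at most
$$
\exp\big(BkL-(\theta-1)q\delta kL/m+o(kL)\big)\le e^{-2kL+o(kL)}.
$$

**Case 2: there are fewer than $q$ additions.** The final set $U$ has size at most $(B+2\delta q)k$. For each $i=1,\dots,M$, there is a $\gamma_*$-core $T^i$ of $G^{i\ell}$ with $|T^i\setminus U|\le\delta k$. Apply (5) with $R=T^i_1$, and note that $\gamma_*k\le(\theta-1)|T^i_1|$. This gives
$$
X_i:=\frac{H_{G^{i\ell}}(T^i)}{\sqrt{|[T^i]|}}=\sqrt{\frac{2L}{|T^i_1|}}\sum_{v\in T^i_1}z_{G^{i\ell}}(v,T^i)\ge\sqrt{2akL}. \tag{7}
$$

For deterministic sets $T^i$, the $X_i$ are jointly Gaussian, centered, and satisfy
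$$
\operatorname{Cov}(X_i,X_j)\le(1-\tau)^{\ell|i-j|}\le e^{-2|i-j|}.
$$
Thus $\operatorname{Var}\sum_iX_i\le2M$, and (7) holds for all $i$ with probability at most $e^{-MakL/2}$.

By (1), the sets $U$, $T^i\setminus U$ and $T^i\cap U$ can be chosen in at most
$$
\exp\big((B+2\delta q+M\delta)kL+O(k)\big)
$$
ways. Since $\delta\le a/4$, the choice of $M$ shows that Case 2 also has probability at most $e^{-2kL+o(kL)}$. ∎

## 5. Lower bounds for stable algorithms and polynomials

### 5.1 Proof of Theorem 1

Choose $\eta>0$ with $3\eta\le\delta/2$ and $(J+1)C_0\sqrt\eta\le\gamma_*$. We prove the theorem with $C=J+3$ and $c=1/(6M)$. The claimed bound exceeds $1$ if $\tau<1/(kL)$, so assume $1/(kL)\le\tau\le\eta$.

For $0\le j\le J+1$ put $\gamma_j=jC_0\sqrt\eta$. Let $K_j(G)$ be a largest set that is a union of at most $2^j$ $\gamma_j$-cores of $G$, all contained in $W(G)$. Break ties by a fixed ordering of the subsets of $V$, and allow the empty union. For $j\le J$, the set $K_j(G)$ is either empty or a cluster.

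For $1\le j\le J$, define the symmetric set of pairs
$$
\mathcal E_j=\big\{(G,G'):\ K_j(G)\ne\emptyset,\ K_j(G')\ne\emptyset,\ |K_j(G)\triangle K_j(G')|\le\delta k\big\}.
$$

**Step 1: each $\mathcal E_j$ is unlikely.** On $L^2$ of the Gaussian measure, define
$$
(A\phi)(G)=\mathbb E\big[\mathbf 1_{\mathcal E_j}(G,G')\,\phi(G')\mid G\big].
$$
This operator is bounded. It is self-adjoint because $\mathcal E_j$ is symmetric and $(G,G')$ is exchangeable. Since $N$ is even, Jensen's inequality for the spectral measure of the constant function $1$ gives
$$
\mathbb P(\mathcal E_j)^N=\langle1,A1\rangle^N\le\langle1,A^N1\rangle=\mathbb P\big((G^{t-1},G^t)\in\mathcal E_j\text{ for }1\le t\le N\big).
$$
By Proposition 7, applied to $K^t=K_j(G^t)$, the right side is at most $e^{-kL}$. Therefore
$$
\mathbb P(\mathcal E_j)\le e^{-kL/N}\le e^{-\tau kL/(6M)}. \tag{8}
$$

**Step 2: success and stability force some $\mathcal E_j$.** Suppose that $W(G)$ is $(\kappa+\varepsilon)$-good, that $|W(G)\triangle W(G')|\le\eta k$, and that $G$, $G'$ and $(G-G')/\sqrt{2\tau}$ are tame.

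Put $\mu_j=|K_j(G)|$. By Lemma 5,
$$
0<\mu_0\le\mu_1\le\dots\le\mu_{J+1}\le Bk.
$$
Since $\sum_{j=1}^J(\mu_{j+1}-\mu_{j-1})\le2Bk$, some $j\in\{1,\dots,J\}$ satisfies
$$
\mu_{j+1}-\mu_{j-1}\le2Bk/J\le\delta k/4 .
$$
Write $K=K_j(G)$ and $K'=K_j(G')$.

By Lemma 6, $K_{j-1}(G)\cap W(G')$ is a nonempty union of at most $2^{j-1}$ $\gamma_j$-cores of $G'$. Hence $K'\ne\emptyset$ and
$$
|K'|\ge\mu_{j-1}-\eta k .
$$
By Lemma 6 with $G$ and $G'$ exchanged, $K\cup(K'\cap W(G))$ is a union of at most $2^{j+1}$ $\gamma_{j+1}$-cores of $G$, all inside $W(G)$. Hence
$$
|K\cup K'|\le\mu_{j+1}+\eta k .
$$
Combining these bounds with $|K|\ge\mu_{j-1}$,
$$
|K\triangle K'|=2|K\cup K'|-|K|-|K'|\le2(\mu_{j+1}-\mu_{j-1})+3\eta k\le\delta k .
$$
So $(G,G')\in\mathcal E_j$.

Each of the three tensors assumed tame has independent standard Gaussian entries. By (2) and (8), the probability in the theorem is at most
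$$
3e^{-kL}+Je^{-\tau kL/(6M)}\le Ce^{-c\tau kL}.\qquad∎
$$

### 5.2 Proof of Theorem 2(a)

Let $F=\sum_dF^{=d}$ be the Hermite expansion of a square-integrable vector-valued function. We use the standard identities
$$
\mathbb E\|F(G)-F(G')\|^2=2\sum_d\big(1-(1-\tau)^d\big)\,\mathbb E\|F^{=d}\|^2,\qquad
\mathbb E\|\nabla F\|^2=\sum_dd\;\mathbb E\|F^{=d}\|^2. \tag{9}
$$
In the second identity, $F$ is smooth and $\|\nabla F\|$ is the Frobenius norm of its Jacobian.

Let $f$ be $B$-normalized, of degree at most $D$. By (9), $\mathbb E\|f(G)-f(G')\|^2\le2D\tau Bk$.

Take an independent $u$ uniform on $[1/2,1]$, and put $W_u(G)=\{v:f_v(G)\ge u\}$. This set is $\alpha$-good whenever $f$ reaches $\alpha$, and $|W_u(G)|\le4\|f(G)\|^2$. For real $x,y$, the probability that $u$ separates $x$ from $y$ is at most
$$
2|x-y|\,\mathbf 1\{\max(x,y)\ge1/2\}\le4|x-y|(|x|+|y|).
$$
The Cauchy–Schwarz inequality now gives
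$$
\mathbb E|W_u(G)\triangle W_u(G')|\le8Bk\sqrt{2D\tau}.
$$

Let $B'=\max(p,24B/\zeta)$, and replace $W_u$ by $\emptyset$ whenever its size exceeds $B'k$. By Markov's inequality, this affects $G$ or $G'$ with probability at most $\zeta/3$. Apply Theorem 1 for each fixed $u$, with $B'$ and $\varepsilon=\alpha-\kappa$, and call its constants $\eta,c_1,C_1$. For $\tau\le\eta$ we obtain
$$
\mathbb P(f\text{ reaches }\alpha)\le\frac\zeta3+\frac{8B\sqrt{2D\tau}}{\eta}+C_1e^{-c_1\tau kL}.
$$
Take $\tau=A/(kL)$, with the constant $A$ so large that the last term is at most $\zeta/3$. If $D\le ckL$ and $c$ is small enough, the middle term is also at most $\zeta/3$. ∎

The same proof allows the coefficients of $f$ to be random and independent of $G$. One conditions on them when applying Theorem 1.

## 6. Matching upper bounds

The letters $m$ and $A$ denote new constants from here on.

### 6.1 Reduction to mean-square approximation

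We will prove the following statement for every sequence $k\to\infty$ with $k=o(n)$.

> $(*)$ Given $\alpha'>0$ and $\xi>0$, for large $n$ there are a polynomial map $g$ and a random set $S\in\mathcal S_k$, coupled with $G$, such that
> $$\mathbb E\|g\|^2\le pk,\qquad \mathbb E\|g(G)-\mathbf 1_S\|^2\le\xi k,\qquad \mathbb P(h_G(S)\ge\alpha')=1-o(1).$$

We obtain degree $L^{O(1)}$ when $\alpha'<\kappa$, and degree $O(kL)$ when $\alpha'<\sqrt p$.

To see that this implies Theorem 2(b) and (c), take $\alpha'>\alpha$ below the relevant threshold. Choose $\lambda\in(0,1)$ with $C_p\sqrt{p\lambda}<(\alpha'-\alpha)/2$. Apply $(*)$ with $\xi=\lambda\zeta/16$ and with $k'=k+\lfloor\lambda k\rfloor$ in place of $k$. This gives $g$ and $S'\in\mathcal S_{k'}$. The map $f=2g$ is $8p$-normalized and has the required degree.

The number of $v\in S'$ with $f_v<1$ is at most $4\|g-\mathbf 1_{S'}\|^2$, whose mean is at most $\lambda\zeta k/2$. So with probability at least $1-\zeta/2$, there are at most $k'-k$ such indices. In that case $S'$ contains a set $S\in\mathcal S_k$ on which $f\ge1$.

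Since $\log(n/k')\sim L$, with probability $1-o(1)$ we have $h_G(S')\ge\alpha'-o(1)$ in the normalization of $k$. Then (2) and (3) give $h_G(S)\ge\alpha$, apart from an event of probability $o(1)$. Hence $f$ reaches $\alpha$ with probability at least $1-\zeta$ for large $n$.

### 6.2 Below $\kappa$: a stable greedy algorithm

We use a batched form of the procedure of [GL]. In each $V_s$ fix $k$ disjoint blocks of size $b=\lfloor n/k\rfloor$. Fix an integer $m$ with $\kappa-p/m>\alpha'$, and put $k_j=\lfloor jk/m\rfloor$.

Initially, *open* the first $k_1$ blocks of each part, and let $T$ consist of their first elements. For $j=2,\dots,m$, and for $s=1,\dots,p$ in turn, perform the following step. Open blocks $k_{j-1}+1,\dots,k_j$ of $V_s$. From each of them, add to $T$ the index $v$ that maximizes
$$
Z_v=\Big(\prod_{r\ne s}|T_r|\Big)^{-1/2}H_G\big((T\setminus T_s)\cup\{v\}\big).
$$
Let $S=S(G)$ be the final set. This is a sequential algorithm with $pk$ nominations and no early entries.

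**Value.** Before a step, $T$ depends only on entries whose indices all lie in previously opened blocks. Given those entries, the new scores $Z_v$ are independent standard Gaussians. Thus $H_G(S)$ is its centered initial value plus a deterministic linear combination of independent maxima of $b$ standard Gaussians.

Each maximum has mean $(1+o(1))\sqrt{2L}$ and variance at most $1$. It follows that $\operatorname{Var}H_G(S)\le k^p$ and
$$
\mathbb E\,h_G(S)\ge\frac pm\sum_{j=1}^{m-1}(j/m)^{(p-1)/2}-o(1)\ge\kappa-\frac pm-o(1).
$$
So $h_G(S)\ge\alpha'$ with probability $1-o(1)$.

**Stability.** Let $(Z_v,Z'_v)_{v\le b}$ be independent pairs of standard Gaussians with correlation $\rho\in[0,1)$. We claim that
$$
\mathbb P(\arg\max Z\ne\arg\max Z')=O\big(\sqrt L\,(1-\rho)^{1/4}\big). \tag{10}
$$
Let $\Delta$ be the gap between the two largest coordinates of $Z$. Let $\varphi$ and $\Phi$ be the standard Gaussian density and distribution function. For $u>0$,
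$$
\mathbb P(\Delta>u)=b\int\varphi(y+u)\Phi(y)^{b-1}dy=\mathbb E\,e^{-u\max Z-u^2/2}\ge1-u\sqrt{2L}-u^2/2 .
$$
If the maximizers differ, then $\Delta\le2\|Z-Z'\|_\infty$. Also $\mathbb E\|Z-Z'\|_\infty\le2\sqrt{(1-\rho)\log(2b)}$. Taking $u=(1-\rho)^{1/4}$ and using Markov's inequality proves (10).

Run the algorithm on both members of a $\tau$-pair, with current sets $T$ and $T'$. Condition on the entries of both tensors within the previously opened blocks. The score pairs in the next step are then independent, with correlation
$$
\rho=(1-\tau)\prod_{r\ne s}\frac{|T_r\cap T'_r|}{|T_r|}\ge1-\tau-\frac{2m|T\setminus T'|}{k}.
$$
Let $x_i$ be the value of $\tau+\mathbb E|T\setminus T'|/k$ after $i$ steps. Then $x_0=\tau$ and $x_i\le p+1$. By (10) and Jensen's inequality, for large $n$,
$$
x_{i+1}\le x_i+O\big(\sqrt L\,x_i^{1/4}\big)\le Lx_i^{1/4}.
$$
By induction, $x_i\le L^{4/3}\tau^{4^{-i}}$. There are fewer than $pm$ steps. Taking $\tau=L^{-2\cdot4^{pm}}$, we find that $F=\mathbf 1_{S(G)}$ satisfies $\mathbb E\|F(G)-F(G')\|^2=o(k)$.

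Let $g=\sum_{d\le1/\tau}F^{=d}$. For $d>1/\tau$ we have $2(1-(1-\tau)^d)\ge1$, so (9) gives $\mathbb E\|g-F\|^2=o(k)$. Also $\mathbb E\|g\|^2\le\mathbb E\|F\|^2=pk$. This proves $(*)$ for $\alpha'<\kappa$, and hence Theorem 2(b). ∎

### 6.3 Up to the optimum: the Gibbs mean

The variables $X_S=k^{-p/2}H_G(S)$, for $S\in\mathcal S_k$, are standard Gaussians with covariance
$$
Q(S,S')=\prod_s\frac{|S_s\cap S'_s|}{k}\le\frac{|S\cap S'|}{pk}. \tag{11}
$$
The right side is the covariance of $Y_S=(pk)^{-1/2}\sum_{v\in S}y_v$, where the $y_v$ are independent standard Gaussians. Apply Slepian's inequality, and bound $\max Y_S$ from below by choosing the best index in each block. This gives
$$
\mathbb E\max_S X_S\ge(1-o(1))\sqrt{2pkL}.
$$
On the other hand, $\Lambda=pk(L+1)$ is at least $\log|\mathcal S_k|$ by (1), so $\mathbb E\max_S X_S\le\sqrt{2\Lambda}$. The maximum has variance at most $1$. Therefore $\max_Sh_G(S)\to\sqrt p$ in probability.

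Let $A$ be a large constant and $\beta=A\sqrt\Lambda$. Given $G$, sample $S$ and $S'$ independently with probabilities proportional to $e^{\beta X_S}$. Write $\langle\cdot\rangle$ for this conditional average, and put $F=\langle\mathbf 1_S\rangle$. Then $\|F\|^2\le pk$.

With probability at least $1-e^{-\Lambda}$, the sample satisfies $X_S\ge\max X-2\Lambda/\beta$. So with probability $1-o(1)$,
$$
h_G(S)\ge\sqrt p-\sqrt{2p}/A-o(1).
$$

Gaussian integration by parts gives $\beta(1-\mathbb E\langle Q\rangle)=\mathbb E\langle X_S\rangle\le\sqrt{2\Lambda}$. By (11),
$$
\mathbb E\|F-\mathbf 1_S\|^2=pk-\mathbb E\langle|S\cap S'|\rangle\le pk(1-\mathbb E\langle Q\rangle)\le\sqrt2\,pk/A .
$$

Finally, with covariances and variances taken under $\langle\cdot\rangle$,
$$
\frac{\partial F_v}{\partial G_{\mathbf u}}=\beta k^{-p/2}\operatorname{Cov}\big(\mathbf 1_{v\in S},\mathbf 1_{\mathbf u\in[S]}\big).
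$$
By the Cauchy–Schwarz inequality,
$$
\|\nabla F\|^2\le\beta^2k^{-p}\sum_v\operatorname{Var}(\mathbf 1_{v\in S})\sum_{\mathbf u}\operatorname{Var}(\mathbf 1_{\mathbf u\in[S]})\le\beta^2pk .
$$
Let $g=\sum_{d\le A\beta^2}F^{=d}$, which has degree $O(kL)$ and satisfies $\mathbb E\|g\|^2\le pk$. By (9), $\mathbb E\|g-F\|^2\le pk/A$. Hence $\mathbb E\|g-\mathbf 1_S\|^2\le5pk/A$. Taking $A$ large proves $(*)$ for $\alpha'<\sqrt p$, and hence Theorem 2(c). ∎

## 7. Proof of Theorem 3

Condition on the random seed. After the algorithm stops, let it query all remaining entries. This creates no early entries in $[S]$.

Call a random set $P$ of positions **predictable** if, for each position, membership in $P$ is determined by the history just before that position is queried. For such a set and any $\lambda$, the variable
$$
\exp\Big(\lambda\sum_{\mathbf v\in P}G_{\mathbf v}-\lambda^2|P|/2\Big)
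$$
is the final value of a martingale with mean one. Apply Markov's inequality separately for each value of $|P|$ in $\{1,\dots,k^p\}$. For every $x>0$ this gives
$$
\mathbb P\Big(|P|\le k^p,\ \ \sum_{\mathbf v\in P}G_{\mathbf v}>\sqrt{2x|P|}\Big)\le k^pe^{-x}. \tag{12}
$$

Fix an integer $m$ and $\eta\in(0,1)$. We apply (12) to two families of predictable sets.

**First family.** Fix a deterministic set in $\mathcal S_k$ and a partition of it into groups numbered $1,\dots,m$. Let $P$ consist of those positions of its subtensor that are early, or that have at least two indices in the highest-numbered group they meet. There are at most $e^{pkL+O(k)}$ such choices. Use $x=(p+1)kL$.

**Second family.** Fix $s$, a set $R\subseteq V_s$ with $|R|\le k$, and a set $I\subseteq\{1,\dots,\lfloor ke^{\eta L}\rfloor\}$ with $|I|\le pk$. Put $\mathbf v$ in $P$ if $\mathbf v_s\in R$ and, when $\mathbf v$ is queried, each of its other indices has already been nominated and has its rank in the nomination order in $I$. As in (1), there are at most $e^{p\eta kL+k}$ choices of $I$. Use $x=|R|L+(p+1)\eta kL$.

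By (1) and a union bound, with probability at least $1-e^{-\eta kL/2}$ none of the events in (12) occurs for either family. Assume this, and assume that the output $S$ has at most $\eta k^p$ early entries.

Order $S$ by nomination time. Split it into consecutive groups $R^1,\dots,R^m$, each of size at most $\lceil pk/m\rceil$, and put $T^j=R^1\cup\dots\cup R^j$, with $T^0=\emptyset$. The set in the first family corresponding to this partition has size at most
$$
\eta k^p+\binom p2k^{p-1}\lceil pk/m\rceil\le(\eta+p^3/m)k^p .
$$
Its contribution to $h_G(S)$ is therefore at most $\sqrt{(p+1)(\eta+p^3/m)}$.

The remaining positions of $[S]$ are partitioned into sets $P^{j,s}$. Here $P^{j,s}$ consists of the non-early positions with $s$th index in $R^j_s$ and all other indices in $T^{j-1}$.

For a position of this shape, the $s$th index is nominated last. So it is non-early exactly when all its other indices have been nominated before it is queried. Thus $P^{j,s}$ belongs to the second family, with $R=R^j_s$ and with $I$ the set of nomination ranks of $T^{j-1}$.

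We have $|P^{j,s}|\le|R^j_s|\,k^{p-1}w_s(T^{j-1})^2\le k^p$. Hence $P^{j,s}$ contributes at most
$$
\frac{|R^j_s|}{k}\,w_s(T^{j-1})+\sqrt{(p+1)\eta}
$$
to $h_G(S)$. Since $w_s$ is increasing under inclusion, Lemma 4 applied to the nomination order bounds the sum of the first terms by $\kappa$. Altogether,
$$
h_G(S)\le\kappa+pm\sqrt{(p+1)\eta}+\sqrt{(p+1)(\eta+p^3/m)} .
$$
Choose $m$ large and then $\eta$ small, so that the right side is less than $\kappa+\varepsilon$. The theorem follows with $c=\eta/2$. ∎
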